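# The sharp weighted Blaschke condition for extremal solutions of scaled Nevanlinna–Pick problems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Monreal Galán and Nicolau proved that if the nodes of a scaled Nevanlinna–Pick problem satisfy $\sum(1-|z_n|)^{1-\alpha}|\log(1-|z_n|)|<\infty$, then the extremal solutions are $\alpha$-Blaschke products, outside a set of parameters of logarithmic capacity zero. They left open whether the logarithm can be removed. We show that it cannot, and that its sharp power is $1-\alpha$. Under the sharp hypothesis the exceptional set has logarithmic Hausdorff dimension at most $1-\alpha$, and this bound is attained. We also treat general concave weights, and show that there is no loss if non-extremal solutions are allowed.

## 1. Introduction

Given distinct points $z_n$ and values $w_n$ in the unit disc $\mathbb D$, the Nevanlinna–Pick problem asks for $f\in H^\infty$ with $\|f\|_\infty\le1$ and $f(z_n)=w_n$. We always assume $\sum d_n<\infty$, where $d_n=1-|z_n|$, and write $\Pi$ for the Blaschke product with zeros $z_n$. The problem is *scaled* if it has a solution of norm less than $1$. By Nevanlinna's theorem [N], its solutions are then the functions
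$$f_\varphi=\frac{P-Q\varphi}{R-S\varphi},\qquad \varphi\in H^\infty,\ \|\varphi\|_\infty\le1,$$
for certain analytic functions $P,Q,R,S$. The *extremal solutions* $I_\zeta=f_\zeta$, for $\zeta\in\mathbb T=\partial\mathbb D$, are inner.

A *weight* is a continuous, concave, nondecreasing function $h$ on $[0,1]$ with $h(0)=0$, $h(1)=1$ and $h(t)/t\to\infty$ as $t\to0$. Let $\mathcal B_h$ be the class of Blaschke products whose zeros $a$ satisfy $\sum h(1-|a|)<\infty$, and put
$$E_h=\{\zeta\in\mathbb T: I_\zeta\notin\mathcal B_h\}.$$
For $h(t)=t^{1-\alpha}$, $0<\alpha<1$, we write $\mathcal B_\alpha$ and $E_\alpha$.

### Previous results

Stray [S1] proved that $I_\zeta$ is a Blaschke product outside a set of logarithmic capacity zero. He obtained stronger conclusions for special nodes: interpolating sequences, under an extra condition on the data [S2], and nodes in finitely many Stolz angles [S3].

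For the classes $\mathcal B_\alpha$, the best result I know is due to Monreal Galán and Nicolau [MN, Theorem 1(c)]: *if the problem is scaled and*
$$\sum d_n^{1-\alpha}\log(e/d_n)<\infty,\tag{1}$$
*then $E_\alpha$ has logarithmic capacity zero.* For smooth weights satisfying a regularity condition, they prove the same for $E_h$ assuming $\sum h(d_n)\log(e/d_n)<\infty$ [MN, Theorem 8]. The other two parts of their main theorem involve neither a loss nor an exceptional set. They leave open whether (1) can be replaced by $\Pi\in\mathcal B_\alpha$.

### New results

Let $\Lambda_\beta$ be the Hausdorff measure with gauge $(\log\frac1r)^{-\beta}$, and let $\dim_{\log}E=\inf\{\beta>0:\Lambda_\beta(E)=0\}$. Sets with $\dim_{\log}E<1$ have capacity zero, while a compact set of capacity zero can have $\dim_{\log}E=1$.

**Theorem 1.** *Let $0<\alpha<1$.*

*(i) If the problem is scaled and*
$$\sum \big(d_n\log(e/d_n)\big)^{1-\alpha}<\infty,\tag{2}$$
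*then $E_\alpha$ has logarithmic capacity zero, and moreover $\dim_{\log}E_\alpha\le1-\alpha$.*

*(ii) There is a scaled problem with $\sum d_n^{1-\alpha}\log^p(e/d_n)<\infty$ for every $p<1-\alpha$ such that no extremal solution belongs to $\mathcal B_\alpha$.*

*(iii) There is a scaled problem satisfying (2) with $\dim_{\log}E_\alpha=1-\alpha$.*

Part (i) weakens the hypothesis and strengthens the conclusion of [MN, Theorem 1(c)]. Part (ii) answers the question of [MN] in the negative.

For a general weight $h$, put
$$L(t)=\log\frac{e\,h(t)}t,\qquad h^*(t)=h\big(tL(t)\big).$$
Since $1\le L(t)\le h(t)/t$, the function $h^*$ is well defined, and $h(t)\le h^*(t)\le h(t)\log(e/t)$.

**Theorem 2.** *Let $h$ be a weight.*

*(i) If the problem is scaled and $\sum h^*(d_n)<\infty$, then $E_h$ has logarithmic capacity zero.*

*(ii) Suppose $h(t)=O(\log^{-2}(1/t))$ as $t\to0$. Let $g\ge0$ be a bounded function on $(0,1]$ with $g(t)=o(h^*(t))$ as $t\to0$, and let $0<s<1$. Then there is a problem having a solution of norm at most $s$, with $\sum g(d_n)<\infty$ and $E_h=\mathbb T$.*

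For $h(t)=t^{1-\alpha}$ we have $h^*(t)\asymp(t\log(e/t))^{1-\alpha}$. So Theorem 1(ii) follows from Theorem 2(ii) with $g(t)=h^*(t)/\log\log(e^e/t)$. For $h(t)\asymp t\log^p(e/t)$, $p>0$, the sharp loss is only a factor $\log\log(1/t)$.

**Theorem 3.** *If the problem is scaled, $h$ is a weight and $\Pi\in\mathcal B_h$, then the problem has a solution in $\mathcal B_h$.*

This removes the logarithm from [MN, Corollary 2(c)]. The data $w_n=0$ show that the hypothesis $\Pi\in\mathcal B_h$ cannot be weakened.

Throughout, $m$ is normalized Lebesgue measure on $\mathbb T$, and $c,C$ are positive constants that may change from line to line.

## 2. Preliminaries

### 2.1. Nevanlinna's coefficients

We use the following classical facts ([N]; see [G, IV.6] and [MN]). The coefficients belong to the Smirnov class and can be normalized so that
$$S(0)=0,\qquad PS-QR=\Pi,\qquad |R|\ge\max(1,|P|,|Q|,|S|)\quad\text{in }\mathbb D,$$
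$$P=-\Pi\overline S,\qquad Q=-\Pi\overline R,\qquad |R|^2-|S|^2=1\quad\text{a.e. on }\mathbb T.$$
A unimodular constant in $\Pi$ is immaterial, since all four coefficients can be multiplied by its square root.

Put $b=S/R$. The functions $R$ and $R-S\varphi=R(1-b\varphi)$ are outer. Direct computation gives
$$f_\varphi-f_\psi=\frac{\Pi\,(\varphi-\psi)}{(R-S\varphi)(R-S\psi)}\ \text{ in }\mathbb D,\qquad 1-|f_\varphi|^2=\frac{1-|\varphi|^2}{|R-S\varphi|^2}\ \text{ a.e. on }\mathbb T.\tag{3}$$
The function $W_\varphi=(1-|b\varphi|^2)/|1-b\varphi|^2$ is positive and harmonic, so its boundary values are integrable.

The next two lemmas are essentially in [S2] and [MN, Lemma 4]. We include short proofs. For an inner function $F$, write $u_F=\log(1/|F|)$.

**Lemma 4.** *If $F,\Pi$ are inner and $u_F\le A$ on $\{u_\Pi\le\delta\}$, then $u_F\le(A/\delta)u_\Pi$ on that set.*

*Proof.* Let $V=(u_F-(A/\delta)u_\Pi)^+$ on that set and $V=0$ elsewhere. Then $V$ is bounded, continuous and subharmonic. Since $0\le V\le u_F$, it has radial limit $0$ a.e. Hence $V=0$. ∎

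**Lemma 5.** *For a scaled problem, $R\in H^2$, and there are $\delta,C>0$ such that $u_{I_\zeta}\le Cu_\Pi$ on $\{u_\Pi\le\delta\}$ for all $\zeta\in\mathbb T$. Consequently*
$$\min(u_{I_\zeta},1)\le Cu_\Pi\quad\text{in }\mathbb D.\tag{4}$$

*Proof.* Let $f=f_\psi$ be a solution of norm $s<1$. By (3), $(1-s^2)|R|^2\le W_\psi$ on $\mathbb T$, so $R\in H^2$.

By (3) again, $k=\Pi/(I_\zeta-f)$ is outer. Its boundary modulus lies between $1/2$ and $1/(1-s)$, so $k\in H^\infty$. Fix $z\in\mathbb D$, and let $\|\cdot\|$ be the $L^2$ norm for harmonic measure at $z$. Apply the seminorm
$$F\mapsto\|F-F(z)\|=(\|F\|^2-|F(z)|^2)^{1/2}$$
to the identity $I_\zeta k=fk+\Pi$. Since $|k(z)|\le\|k\|$ and $\|k\|\ge1/2$, we get
$$(1-|I_\zeta(z)|^2)^{1/2}\le s+2(1-|\Pi(z)|^2)^{1/2}.$$
For small $\delta$, this bounds $|I_\zeta|$ below on $\{u_\Pi\le\delta\}$, uniformly in $\zeta$. Now apply Lemma 4. ∎

### 2.2. Counting zeros

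Let $F$ be inner, with zeros $a$ and singular measure $\sigma$. For $0<t\le1$ put
$$n_F(t)=\sigma(\mathbb T)+\sum_a\min(1-|a|,t).$$
Define also
$$v_F(z)=\frac12\sum_a\frac{(1-|a|^2)(1-|z|^2)}{|1-\bar az|^2}+\int\frac{1-|z|^2}{|1-\bar\xi z|^2}\,d\sigma(\xi).$$
The inequality $\frac12(1-x^2)\le\log\frac1x$ gives $v_F\le u_F$. Moreover, $v_F(z)$ is the area mean over $w\in\mathbb D$ of $u_F\big(\frac{z-w}{1-\bar zw}\big)$, as one checks factor by factor. In particular $v_{I_\zeta}(z)$ is a Borel function of $(\zeta,z)$.

We need two estimates, for $0<t\le1$, $\xi\in\mathbb T$ and $\lambda\ge1$:
$$c\,n_F(t)\le\int v_F(e^{-t}\xi)\,dm(\xi)\le\int u_F(e^{-t}\xi)\,dm(\xi)\le2n_F(t),\tag{5}$$
$$v_F(e^{-t}\xi)\le4\lambda\,v_F(e^{-t/\lambda}\xi).\tag{6}$$

The last integral in (5) equals $\sigma(\mathbb T)+\sum\min(\log\frac1{|a|},t)$ by Jensen's formula, which gives the upper bound. For the lower bound, with $r=e^{-t}$, a zero $a$ contributes to the first integral
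$$\frac{(1-|a|^2)(1-r^2)}{2(1-|a|^2r^2)}\ge\tfrac14\min(1-|a|^2,1-r^2).$$
For (6), put $r'=e^{-t/\lambda}$. Then $1-r^2\le\lambda(1-r'^2)$, and $|1-\bar ar'\xi|\le2|1-\bar ar\xi|$ whenever $|a|\le1$.

For a weight $h$, let $\nu_h$ be the measure on $(0,1]$ defined by $\nu_h([t,1])=h'_-(t)$. It has infinite mass, and
$$\nu_h([t,1])\le h(t)/t,\qquad \int\min(x,t)\,d\nu_h(t)=h(\min(x,1)).$$
Therefore
$$F\in\mathcal B_h\iff\int n_F\,d\nu_h<\infty\iff\iint u_F(e^{-t}\xi)\,dm(\xi)\,d\nu_h(t)<\infty.\tag{7}$$
In particular $E_h$ is a Borel set.

Finally, $\min(x,t)h(t)/t\le h(x)$, and the left side tends to $0$ with $t$. By (5) and dominated convergence,
$$F\in\mathcal B_h\ \Longrightarrow\ \lim_{t\to0}\frac{h(t)}t\int u_F(e^{-t}\xi)\,dm(\xi)=0.\tag{8}$$

## 3. Proof of Theorems 2(i) and 1(i)

As in [S1] and [MN], we average over $\zeta$. The gain comes from (6), which lets us compare $I_\zeta$ with $\Pi$ on a circle closer to $\mathbb T$.

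We use two classical facts [C, Chapters II and III]. A Borel set $E\subset\mathbb T$ of positive capacity carries a probability measure $\mu$ with
$$\sup_w\int\log^+\frac1{|\zeta-w|}\,d\mu(\zeta)<\infty.\tag{9}$$
A Borel set with $\Lambda_\beta(E)>0$ carries a probability measure $\mu$ with
$$\mu(D(w,r))\le C\big(\log\tfrac1r\big)^{-\beta}\qquad(w\in\mathbb C,\ 0<r<1).\tag{10}$$
By (5) and (7), it is enough to prove
$$\iiint v_{I_\zeta}(e^{-t}\xi)\,d\mu(\zeta)\,dm(\xi)\,d\nu_h(t)<\infty\tag{11}$$
in two cases: when $\mu$ satisfies (9), and when $h(t)=t^{1-\alpha}$ and $\mu$ satisfies (10) with $\beta>1-\alpha$. Indeed, (11) gives $\mu(E_h)=0$.

**A pointwise estimate.** Fix $\xi\in\mathbb T$, and write $u(t)=u_\Pi(e^{-t}\xi)$ and $v_\zeta(t)=v_{I_\zeta}(e^{-t}\xi)$. By (6) and (4), for $\lambda\ge1$,
$$\min(v_\zeta(t),\lambda)\le4\lambda\min(v_\zeta(t/\lambda),1)\le C\lambda\,u(t/\lambda).\tag{12}$$

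Evaluate the coefficients at $e^{-t}\xi$, assuming that this point is not a node. We have $|P-Q\zeta|=\max(|P|,|Q|)\,|\zeta-w|$, where $w=P/Q$ if $|P|\le|Q|$ and $w=\overline{Q/P}$ otherwise. Also $|\Pi|\le2|R|\max(|P|,|Q|)$ and $|R-S\zeta|\le2|R|$. Hence
$$v_\zeta(t)\le u_{I_\zeta}(e^{-t}\xi)\le Y+\log\frac1{|\zeta-w|},\qquad Y=u(t)+\log(4|R|^2).\tag{13}$$

Let $M=4L(t)$, and split the integral
$$\int v_\zeta(t)\,d\mu(\zeta)=\int_0^\infty\mu\{\zeta:v_\zeta(t)>\lambda\}\,d\lambda$$
into three ranges.

- The range $\lambda\le M$ contributes at most $CMu(t/M)$, by (12).
- The range $M<\lambda\le2Y$ contributes at most $(2Y-M)^+\le2u(t)+8|R|^2e^{-M/2}$.
- If $\lambda>\max(M,2Y)$, then $\{\zeta:v_\zeta(t)>\lambda\}\subset D(w,e^{-\lambda/2})$ by (13). By (12), applied with $\lambda$ and with $1$, this set is empty unless $Cu(t/\lambda)\ge1$ and $Cu(t)\ge1$.

Thus
$$\begin{aligned}\int v_\zeta(t)\,d\mu\le{}&CMu(t/M)+2u(t)+8|R(e^{-t}\xi)|^2\Big(\frac t{h(t)}\Big)^2\\&+C\int_1^\infty\mu(D(w,e^{-\lambda/2}))\min\big(u(t),u(t/\lambda)\big)\,d\lambda.\end{aligned}\tag{14}$$
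We integrate the four terms against $dm(\xi)\,d\nu_h(t)$.

**First term.** By (5),
$$M\int u(t/M)\,dm\le2\sum_n\min(Md_n,t)\le8\sum_n\min(d_nL(d_n),t).$$
The second inequality holds term by term. If $t\ge d_n$, then $L(t)\le L(d_n)$. If $t<d_n$, both minima equal $t$. The $\nu_h$-integral of the right side is $8\sum h^*(d_n)<\infty$.

**Second term.** Its integral is at most $4\sum h(d_n)<\infty$.

**Third term.** The set where $2^j\le h(t)/t<2^{j+1}$ has $\nu_h$-measure at most $2^{j+1}$. Hence $\int(t/h(t))^2\,d\nu_h\le4$. Since $R\in H^2$, this term is integrable.

**Fourth term.** Under (9) it is at most $Cu(t)$, which is integrable. Under (10) it is at most $C\int_1^\infty\lambda^{-\beta}u(t/\lambda)\,d\lambda$. For $h(t)=t^{1-\alpha}$,
$$\iint u(t/\lambda)\,dm\,d\nu_h\le\frac2\lambda\sum_n h(\min(\lambda d_n,1))\le2\lambda^{-\alpha}\sum_n d_n^{1-\alpha}.$$
The integral in $\lambda$ converges because $\alpha+\beta>1$. This proves (11). ∎

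## 4. Non-extremal solutions

**Proposition 6.** *Suppose the problem has a solution $f$ with $\|f\|_\infty<1$. Then it has inner solutions $\Phi_\eta$, $\eta\in\mathbb T$, with $\Phi_\eta(z)$ jointly continuous, such that*
$$\int u_{\Phi_\eta}\,dm(\eta)\le Cu_\Pi\quad\text{in }\mathbb D.$$
*If also $\inf_{\mathbb D}(|f|+|\Pi|)>0$, then the right side can be replaced by $C\min(u_\Pi,1)$, and $\Phi_\eta$ has simple zeros for all but countably many $\eta$.*

Theorem 3 follows at once: by (7) and Tonelli's theorem, $\Phi_\eta\in\mathcal B_h$ for almost every $\eta$.

*Proof.* Let $s=\|f\|_\infty$, $a_0=(1-s)/4$ and $a_1=(1+s)/2$. Then $a_0+a_1<1$ and $s+a_0<a_1$. The problem with nodes $z_n$ and values $(w_n-a_0)/a_1$ is therefore scaled. Let $J$ be one of its extremal solutions. Then $F=a_0+a_1J$ solves the original problem.

Using the classical device for approximating polynomials by finite Blaschke products, define
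$$\Phi_\eta=\frac{F+\eta J\Pi}{1+\eta\Pi(a_1+a_0J)}.$$
The modulus of the denominator lies in $[1-a_0-a_1,2]$. On $\mathbb T$, the numerator equals $\eta J\Pi$ times the conjugate of the denominator. So $\Phi_\eta$ is inner, and $\Phi_\eta(z_n)=w_n$.

By Lemma 5, for small $\delta$ we have $|J\Pi|\ge(1+a_0+a_1)/2$ on $\{u_\Pi\le\delta\}$. On this set $|\Phi_\eta|\ge(1-a_0-a_1)/4$, so Lemma 4 gives $u_{\Phi_\eta}\le Cu_\Pi$ there.

At each point, either $|J|\ge a_0/2$ or $|F|\ge a_0/2$. Hence
$$\max(|F|,|J\Pi|)\ge\tfrac{a_0}2\max(|F|,|\Pi|).$$
Jensen's formula in $\eta$ now gives
$$\int u_{\Phi_\eta}\,dm(\eta)\le\log\frac4{a_0}+\log\frac1{\max(|F|,|\Pi|)}.$$
On $\{u_\Pi>\delta\}$ this is at most $Cu_\Pi$, which proves the first assertion.

Under the additional hypothesis, $\max(|F|,|\Pi|)$ is bounded below, because $|F-f|\le2|\Pi|$. So the average is also bounded. Moreover, $F$ and $J\Pi$ have no common zero. Thus $\Phi_\eta$ has a multiple zero only if $-\eta$ is a critical value of the meromorphic function $F/(J\Pi)$, and there are only countably many such values. ∎

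## 5. The building block

Let $t>0$ and $M\ge1$, and let $N\ge M$ be an integer. Put
$$T=Mt,\qquad\ell=Nt,$$
and assume $\ell\le1$. The *block* with these parameters is the finite Blaschke product $\Theta$ with zeros $a_j=e^{-T+ijt}$, $1\le j\le N$, normalized by $\Theta(0)>0$.

Its $N$ zeros are at distance about $Mt$ from $\mathbb T$. Part (b) below says that, up to an error term, $\min(u_\Theta,1)$ costs no more than $N$ zeros at distance $t$.

**Lemma 7.** *The following hold with absolute constants.*

*(a) $u_\Theta(e^{-T+i\theta})\ge cM$ for $0\le\theta\le\ell$.*

*(b) For every weight $g$,*
$$\iint\min(u_\Theta(e^{-y}\xi),1)\,dm(\xi)\,d\nu_g(y)\le CNg(t)+M^2g(\ell/M).$$

*(c) $|1-\Theta(z)|\le4M\ell/|1-z|$ if $z\in\mathbb D$ and $|1-z|\ge4\ell$.*

*Proof.* (a) Let $z=e^{-T+i\theta}$. At least $M/2$ indices satisfy $|jt-\theta|\le T$. For these, $|1-\bar a_jz|\le3T$, while $1-|a_j|^2=1-|z|^2\ge T/2$. So $u_\Theta(z)\ge v_\Theta(z)\ge M/144$.

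(b) Let $q(y)$ be the inner integral. Jensen's formula gives $q(y)\le N\min(y,T)$. If $z=e^{-y+i\theta}$ with $y\le1$ and $2\ell\le|\theta|\le\pi$, then $|z-a_j|\ge c|\theta|$, so
$$2u_\Theta(z)=\sum_j\log\Big(1+\frac{(1-|a_j|^2)(1-|z|^2)}{|z-a_j|^2}\Big)\le\frac{CNTy}{\theta^2}.$$
As $NT=M\ell$, this gives $q(y)\le C(\ell+My)$.

We have shown that $q(y)\le Ny$ and $q(y)\le M\ell$ for all $y$, and that $q(y)\le CNt$ for $y\le\ell/M$. Hence
$$q(y)\le CN\min(y,t)+M^2\min(y,\ell/M).$$
Integrate against $\nu_g$.

(c) Each normalized Blaschke factor differs from $1$ by at most $2(1-|a_j|)/|1-\bar a_jz|$. This is at most $4T/|1-z|$, since $|1-a_j|\le2\ell$. Sum over $j$. ∎

The identity $M\ell=NT$ and (8) give the following test.

**Lemma 8.** *Let $F$ be inner, and consider a sequence of block parameters with $T_k\to0$ and $N_kh(T_k)\ge1$. Suppose that, for some $c>0$ and infinitely many $k$, we have $u_F(e^{-T_k}\xi)\ge cM_k$ on a set of $\xi\in\mathbb T$ of measure at least $c\ell_k$. Then $F\notin\mathcal B_h$.*

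## 6. Proof of Theorem 2(ii)

We construct a problem with one extremal solution $B$ that is divisible by blocks accumulating at $1$ and at $-1$. We arrange that every other extremal solution is very close to $B$ near at least one of these two points.

### Step 0. We may assume that $g$ is a weight

The function $t\log(ey/t)$ is nondecreasing in each variable on $\{0<t\le y\}$. Hence $tL(t)$ and $h^*$ are nondecreasing. Also
$$\frac{h^*(t)}t=L(t)\,\frac{h(tL(t))}{tL(t)}$$
is nonincreasing. It follows that $h^*(x)\le h^*(t)(1+x/t)$ for all $x,t\in(0,1]$.

Let $g_1(x)=g(x)+\sqrt{xh(x)}$. This function is bounded and is $o(h^*)$. So for each $\delta>0$,
$$g_1(x)\le\delta h^*(x)+C_\delta x\le\delta h^*(t)(1+x/t)+C_\delta x.$$
The infimum $\tilde g$ of the nondecreasing affine majorants of $g_1$ thus satisfies $\tilde g(t)\le2\delta h^*(t)+C_\delta t$. Hence $\tilde g=o(h^*)$, and $\tilde g/\tilde g(1)$ is a weight. Replace $g$ by this weight.

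Since $h^*(t)\le h(t\log(e/t))$, the hypothesis on $h$ gives
$$g(t)=o(\log^{-2}(1/t)).\tag{15}$$

### Step 1. The blocks

For small $t$, take $M=L(t)$ and $N=\lceil1/h^*(t)\rceil$. As $t\to0$ we have $M\to\infty$, $T\to0$, and eventually $N\ge c\log^2(1/t)\ge M$. Moreover
$$Nh(T)\ge1,\qquad\ell\le2t/h(t)=2e^{1-M}.\tag{16}$$
The three quantities $Ng(t)$, $M^2g(\ell/M)$ and $NT=M\ell$ tend to $0$, by $g=o(h^*)$, (15) and (16). Choose $t_k\to0$ so that all three are summable. Let $\Theta_k$ be the corresponding blocks, and form the Blaschke product
$$\Theta(z)=\prod_k\Theta_k(z)\Theta_k(-z).$$

Write $\Theta^w=(\Theta-w)/(1-\bar w\Theta)$ for its Frostman shifts. For $0<\rho<1/e$, Jensen's formula gives
$$\int u_{\Theta^{\rho\eta}}\,dm(\eta)=\min\big(u_\Theta,\log\tfrac1\rho\big)\le\log\tfrac1\rho\cdot\min(u_\Theta,1).$$
The function $\min(\cdot,1)$ is subadditive. So Lemma 7(b) and (7) show that
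$$\Theta^w\in\mathcal B_g\quad\text{for almost every $w$ on the circle }|w|=\rho.\tag{17}$$

### Step 2. Two nearby radial Blaschke products

Let $\varepsilon=s/20$ and $p=p(z)=(1-z^2)/(1+z^2)$. Then $\operatorname{Re}p>0$ in $\mathbb D$, and $\bar p=-p$ a.e. on $\mathbb T$. Define
$$A_y=\prod_{j\ge1}\frac{p-e^{-j-y}}{p+e^{-j-y}}\quad(y=0,\varepsilon),\qquad G_0=\prod_{j\ge1}\frac{p+e^{-j-\varepsilon}}{p+e^{-j}}.$$
The $j$-th factor of $A_y$ is $(r_j^2-z^2)/(1-r_j^2z^2)$, where $r_j^2=(1-e^{-j-y})/(1+e^{-j-y})$. So $A_y$ is a Blaschke product with simple real zeros $\pm r_j$. Since $1-r_j\le2e^{-j}$, (15) gives $A_y\in\mathcal B_g$. The function $G_0$ is even, and $A_0/A_\varepsilon=G_0/\overline{G_0}$ a.e. on $\mathbb T$.

We have
$$\log G_0=-\int_0^\varepsilon\sum_{j\ge1}\frac{dy}{1+pe^{j+y}}.$$
Put $x_0=\log(1/|p|)$. Since $|1+pe^x|\ge\max(1,|p|e^x)$,
$$\Big|\frac1{1+pe^x}-\mathbf 1_{\{x<x_0\}}\Big|\le e^{-|x-x_0|}.$$
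Over the points $x=j+y$, these errors sum to at most $4$. The number of $j\ge1$ with $j+y<x_0$ differs from $x_0^+$ by at most $2$. Hence $|\log G_0+\varepsilon x_0^+|\le6\varepsilon$, and so
$$|\arg G_0|\le6\varepsilon,\qquad|G_0(z)|\asymp\min(1,|p|)^\varepsilon\asymp|1-z^2|^\varepsilon.$$

### Step 3. The problem

For $|w|=\rho\le\varepsilon$, put
$$B=zA_0\Theta,\qquad\Pi=\frac{z+i\varepsilon}{1-i\varepsilon z}\,A_\varepsilon\,\Theta^w,\qquad G=(1-i\varepsilon z)\,G_0\,(1-\bar w\Theta).$$
Then
$$B/\Pi=G/\overline G\ \text{ a.e. on }\mathbb T,\qquad|\arg G|\le10\varepsilon,\qquad|G(z)|\asymp|1-z^2|^\varepsilon.\tag{18}$$
In particular $G\in H^\infty$ and $1/G\in H^2$. Define
$$H(z)=\int\frac{\xi+z}{\xi-z}\,|G(\xi)|^2\,dm(\xi).$$
By (18), the integral also converges absolutely at $z=\pm1$, and
$$H(1)-H(-1)=-2i\int\frac{|G(\xi)|^2}{\operatorname{Im}\xi}\,dm(\xi).$$

We have $|1-i\varepsilon\xi|^2=1+\varepsilon^2+2\varepsilon\operatorname{Im}\xi$, and $G_0$ is even. So as $w\to0$, the last integral tends to $2\varepsilon\int|G_0|^2dm>0$. Fix $\rho$ so small that, for all $|w|=\rho$,
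$$H(1)\ne H(-1).\tag{19}$$

Choose $w$ as in (17), avoiding the critical values of $\Theta$ and the values of $\Theta$ at the zeros of $(z+i\varepsilon)A_\varepsilon$. This excludes only a countable set. Then $\Pi\in\mathcal B_g$, and its zeros $z_n$ are simple.

Our problem has nodes $z_n$ and values $w_n=B(z_n)$. The function $B-\Pi$ takes these values, and $\|B-\Pi\|_\infty\le20\varepsilon=s$ by (18). It remains to show that no extremal solution lies in $\mathcal B_h$.

### Step 4. The extremal solutions

We claim that every extremal solution $I\ne B$ satisfies
$$|I-B|=\frac{2|\Pi|\,|G|^2}{|H+i\tau|}\quad\text{in }\mathbb D\tag{20}$$
for some $\tau\in\mathbb R$. This is a form of the Adamyan–Arov–Krein parametrization (compare [G, IV.5]). Here is a direct proof.

Write $B=f_\varphi$ and $D=R-S\varphi$. By (3), $\varphi$ is inner. On $\mathbb T$ we then have $|D|^{-2}=W_\varphi$. As $D$ is outer, $1/D\in H^2$.

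The boundary identities give $B/\Pi=\varphi\overline D/D$. Comparing with (18), we obtain
$$\frac\varphi{GD}=\overline{\Big(\frac1{GD}\Big)}\quad\text{a.e. on }\mathbb T.$$
Thus $1/(GD)$ and its conjugate both belong to $H^1$. Hence $1/D=\gamma G$ for a constant $\gamma\ne0$, and $\varphi$ is a constant $\zeta_0\in\mathbb T$.

The function $\chi=(R+S\zeta_0)/D=2\gamma GR-1$ is in $H^2$, by Lemma 5. It satisfies $\chi(0)=1$ and $\operatorname{Re}\chi=|\gamma G|^2$ on $\mathbb T$. Therefore $\chi=|\gamma|^2H$. For $\zeta=\eta\zeta_0$ with $\eta\in\mathbb T\setminus\{1\}$,
$$\frac{R-S\zeta}D=\frac{1-\eta}2\Big(\chi+\frac{1+\eta}{1-\eta}\Big).$$
The number $(1+\eta)/(1-\eta)$ is purely imaginary, so (20) follows from (3).

### Step 5. The function $H$ near $\pm1$

We claim that, for $0<T\le\ell\le1$,
$$\frac1\ell\int_0^\ell\big|H(\pm e^{-T+i\theta})-H(\pm1)\big|\,d\theta\le C\ell^{2\varepsilon}.\tag{21}$$
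We treat the point $1$; the proof at $-1$ is the same. Write $H=H_1+H_2$, where $H_1$ is the part of the defining integral over $|\xi-1|\le4\ell$.

By (18), $|H_1(1)|\le C\ell^{2\varepsilon}$. The Herglotz integral is bounded from $L^2$ to $H^2$, so $\|H_1\|_{H^2}\le C\ell^{1/2+2\varepsilon}$. By Cauchy–Schwarz, the mean of $|H_1|$ over the arc in (21) is at most $C\ell^{2\varepsilon}$.

Points $z$ of that arc satisfy $|z-1|\le2\ell$, so
$$|H_2(z)-H_2(1)|\le C\ell\int_{|\xi-1|>4\ell}|\xi-1|^{2\varepsilon-2}\,dm(\xi)\le C\ell^{2\varepsilon}.$$
This proves (21).

### Step 6. Conclusion

Lemmas 7(a) and 8 give $B\notin\mathcal B_h$. Let $I\ne B$ be extremal, with $\tau$ as in (20). By (19), we can choose a sign such that $\kappa=|H(\pm1)+i\tau|>0$.

By (21), for large $k$ we have $|H(z)+i\tau|\ge\kappa/2$ at $z=\pm e^{-T_k+i\theta}$, for all $\theta$ in a subset of $[0,\ell_k]$ of length at least $\ell_k/2$. At these points, (20), (18), Lemma 7(a) and (16) give
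$$|I(z)|\le|\Theta(z)|+C\kappa^{-1}\ell_k^{2\varepsilon}\le e^{-cM_k}+C\kappa^{-1}e^{-2\varepsilon M_k}.$$
Since $M_k\to\infty$, Lemma 8 shows that $I\notin\mathcal B_h$. ∎

## 7. Proof of Theorem 1(iii)

Let $h(t)=t^{1-\alpha}$ and $g(t)=(t\log(e/t))^{1-\alpha}$. Both are weights.

**The set.** For $0<\beta<1-\alpha$, let $K_\beta\subset\mathbb T$ be a symmetric Cantor set whose $n$-th generation, for large $n$, consists of $2^n$ arcs of length $\exp(-2^{n/\beta})$. The natural measure on $K_\beta$ satisfies (10), so $\Lambda_\beta(K_\beta)>0$. Let $K=\bigcup_iK_{\beta_i}$ with $\beta_i\uparrow1-\alpha$. Then $\dim_{\log}K\ge1-\alpha$.

For $M=2^{n/\beta}$, we have $2^n(\log M/M)^{1-\alpha}\to0$ as $n\to\infty$. Take a sufficiently sparse sequence of generations of each $K_{\beta_i}$. This yields points $\zeta_k\in\mathbb T$ and numbers $M_k\ge8$ such that every point of $K$ lies in infinitely many discs $D(\zeta_k,e^{-M_k})$, and
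$$\sum_k\frac1{M_k}\le\sum_k\Big(\frac{\log M_k}{M_k}\Big)^{1-\alpha}\le\frac12.\tag{22}$$

**The blocks.** Let $\Theta_k$ be the block with parameters
$$t_k=M_k^{-4/(\alpha(1-\alpha))},\qquad M_k,\qquad N_k=\lceil(M_kt_k)^{\alpha-1}\rceil.$$
Then $N_k\ge M_k$, $N_kh(T_k)\ge1$ and $\ell_k\le2t_k^\alpha=2M_k^{-4/(1-\alpha)}$. Consequently
$$N_kg(t_k)+M_k^2g(\ell_k/M_k)\le C(\log M_k/M_k)^{1-\alpha}.\tag{23}$$

By (22), we can choose $\xi_k\in\mathbb T$ so that the discs $U_k=D(\xi_k,1/M_k)$ are disjoint. Put $B_k(z)=\Theta_k(\bar\xi_kz)$, $B=\prod_k B_k$ and $\widehat B_k=B/B_k$. The product converges since $\sum M_k\ell_k<\infty$.

By Lemma 7(c), $|1-B_k|\le1/M_k$ on $\mathbb D\setminus U_k$. So $B$ has simple zeros, and (22) gives the following bounds in $\mathbb D$:

- $\sum_k|1-B_k|\le3$;
- $|\widehat B_k|\ge\frac12$ on $U_k$, and $|B_k|\ge\frac12$ off $U_k$;
- $|B|\ge\frac12$ off $\bigcup_k U_k$.

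**An auxiliary problem.** Carleson's corona theorem with bounds [G, VIII.2] now gives $\phi_k,\psi_k\in H^\infty$ with $\phi_k\widehat B_k+\psi_kB_k=1$ and $\|\phi_k\|_\infty\le C_0$, where $C_0\ge1$ is absolute. Put $\rho=1/(6C_0)$ and
$$f=-\rho\sum_k\bar\zeta_k\,\phi_k\widehat B_k\,(1-B_k).$$
The partial sums converge pointwise and are bounded by $1/2$. So $f\in H^\infty$ and $\|f\|_\infty\le1/2$.

The function $f$ solves the problem that prescribes the value $-\rho\bar\zeta_k$ at the zeros of $B_k$, for every $k$. Every solution $F$ of this problem satisfies
$$|F+\rho\bar\zeta_k|\le2|B_k|.\tag{24}$$
In particular $|f|+4|B|\ge\rho$ on each $U_k\cap\mathbb D$, and hence on all of $\mathbb D$.

Proposition 6 provides inner solutions $\Phi_\eta$ with
$$\int u_{\Phi_\eta}\,dm(\eta)\le C\min(u_B,1)\le C\sum_k\min(u_{B_k},1).$$
By Lemma 7(b), (23), (22) and (7), almost every $\Phi_\eta$ belongs to $\mathcal B_g$. Fix one that also has simple zeros, and call it $\Phi$.

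**The final problem.** Take the zeros of $\Phi$ as nodes, and let $w_n=\rho$ for all $n$. This problem is scaled and satisfies (2). Its solutions are the functions $(\rho+\Phi\varphi)/(1+\rho\Phi\varphi)$ with $\|\varphi\|_\infty\le1$.

Fix a point $z_0$ that is not a node. Both this parametrization and Nevanlinna's map the constants in $\overline{\mathbb D}$, by Möbius maps, onto the disc of values taken by solutions at $z_0$. Each boundary value of that disc is taken by exactly one solution. So, up to a Möbius change of the parameter, which preserves $\dim_{\log}$, the extremal solutions are
$$I_\zeta=\frac{\rho+\zeta\Phi}{1+\rho\zeta\Phi}.$$

If $|\zeta-\zeta_k|<e^{-M_k}$, then (24) gives $|I_\zeta|\le C(|B_k|+e^{-M_k})$. For $\zeta\in K$ this happens for infinitely many $k$, so $I_\zeta\notin\mathcal B_\alpha$ by Lemmas 7(a) and 8. Hence $\dim_{\log}E_\alpha\ge1-\alpha$, and Theorem 1(i) gives equality. ∎
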